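\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[centering,totalwidth=400pt,totalheight=620pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}

\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\BJ}{B_{\J}}
\newcommand{\BJM}{[\BJ\mid M]}
\newcommand{\Set}{\text{-}\mathrm{Set}}
\newcommand{\Shv}{\text{-}\mathrm{Shv}}
\newcommand{\CC}{\mathbb C}
\newcommand{\thg}{{\mathord{\text{--}}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Cartesian closed varieties: three short proofs]
{Cartesian closed varieties and Boolean restriction monoids:
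three short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garner showed that the matched pairs of algebras which classify
cartesian closed varieties are equivalent to Boolean restriction
monoids. He also determined when such a variety is a topos, and when
its classifying category is a groupoid. We give short, elementary
proofs of all three theorems, including their infinitary forms. The
restriction monoid is realised by partial functions, and the subobject
classifier by its closed left ideals. The groupoid theorem is reduced
to a local form of the fact that a monoid with right inverses is a
group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Building on work of Johnstone~\cite{J90}, Garner proved in~\cite{GI}
that every non-degenerate cartesian closed variety consists of the sets
acted on by a \emph{matched pair} $\BJM$. Here $M$ is a monoid, $B$ is
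a Boolean algebra, and $\J$ is a collection of partitions of $B$. In
the finitary case $\J$ consists of the finite partitions; the general
case is signalled by the word ``Grothendieck''. The sequel~\cite{GII}
has three main theorems about these pairs. Our purpose is to give a
simpler proof of each, with all of its clauses. The first
is~\cite[Theorems~3.5 and~3.11]{GII}, our Theorem~\ref{thm:A}.

\begin{Thm*}
(Grothendieck) Boolean restriction monoids and (Grothendieck) matched
pairs of algebras form equivalent categories.
\end{Thm*}

The original proof defines a product on formal restrictions of elements
of $M$, checks the axioms in turn, and then makes a second pass for
infinite joins. Lawson~\cite[\S2]{L26} has since clarified the finitary
case by isolating the role of the factorisation of each element as a
restriction idempotent times a total element; a related construction is
due to Stokes~\cite{St}. We follow Lawson in working from this
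factorisation, and make two further economies. We build the monoid out
of actual partial functions, so that neither its product nor the
restriction axioms need checking. We also observe that every admissible
family consists of restrictions of \emph{one} total element. This
settles the existence, distributivity and preservation of joins, finite
and infinite, at the same time.

The second theorem is~\cite[Theorem~4.7]{GII}, our
Theorem~\ref{thm:B}; it sharpens Johnstone's description~\cite{J85} of
the varieties which are toposes.

\begin{Thm*}
The following are equivalent: the $\BJM$-sets form a topos; each
non-zero $b\in B$ has $m^\ast b=1$ for some $m\in M$; the classifying
category of $\BJM$ is minimal.
\end{Thm*}

Garner constructs a site, identifies the variety with the two-valued
collapse of its topos of sheaves, and asks when the collapse changes
nothing. We instead write down the subobject classifier. The closed
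left ideals of the restriction monoid always form an algebra $\Omega$
in which every subalgebra has a characteristic map. The condition on
$b$ says that each non-zero principal left ideal has a total generator,
and this makes characteristic maps unique.

The saving is greatest for the third theorem,
\cite[Theorem~5.3]{GII}, our Theorem~\ref{thm:C}.

\begin{Thm*}
The following are equivalent: the forgetful functor from $\BJM$-sets to
$\BJ$-sets is cartesian closed; the restriction monoid of $\BJM$ is
\'etale; the classifying category of $\BJM$ is a groupoid.
\end{Thm*}

The proof in~\cite{GII} constructs a left adjoint to the forgetful
functor, as a quotient of an algebra of Boolean-valued distributions by
a congruence built from an auxiliary family of equivalence relations.
It then analyses the Frobenius maps, and appeals
to~\cite[Theorem~6.3]{CG} for the clause about groupoids. We use none
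of this. Our key step is to add a weaker-looking condition to the list:
that each $m\in M$ should locally have a \emph{right} inverse. This
follows in a few lines either from cartesian closedness of the functor,
by testing against $\Omega$, or from the category being a groupoid. The
first exercise in group theory then makes the local inverses two-sided.

Beyond definitions, we assume only the basic descriptions of the
algebras and their function spaces from~\cite{GI}, the elementary
identities of restriction monoids, and the glueing of continuous maps
over open covers; all are recalled where needed. No result proved
in~\cite{GII} is assumed, though we keep some of its shorter arguments
and say so when we do. We do not revisit its examples, its description
of the two-valued collapse, or the duality with ample categories which
it imports from~\cite{CG}. Numbered references to~\cite{GII} are to the
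version of February 2023.

\section{Background}

\subsection{Partitions and $\BJ$-sets}

All our Boolean algebras have $0\neq1$, and $b'$ denotes the complement
of $b$. A \emph{partition of $c$} is a set of pairwise disjoint
elements with join $c$. We allow $0$ as a member, and do not
distinguish partitions which differ only in this respect.

\begin{Defn}\label{def:J}
A \emph{zero-dimensional topology} on $B$ is a collection $\J$ of
partitions of $1$, including the finite ones, such that:
\begin{enumerate}[(i)]
\item if $P\in\J$, and $Q_b\in\J$ for each $b\in P$, then
$\{b\wedge c: b\in P,\ c\in Q_b\}\in\J$;
\item if $P\in\J$ is divided into blocks, then each block has a join,
and these joins form a member of $\J$.
\end{enumerate}
The pair $\BJ$ is a \emph{Grothendieck Boolean algebra}. A
\emph{homomorphism} $\BJ\to C_\K$ is a Boolean homomorphism carrying
$\J$ into $\K$. We write $\J_c$ for the set of partitions $P$ of $c$
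with $P\cup\{c'\}\in\J$. An ideal $I\subseteq B$ is \emph{closed} if
$c\in I$ whenever $I$ contains a member of $\J_c$.
\end{Defn}

By (ii), each subset of a member of $\J$ lies in some $\J_c$. By (i),
any two members of $\J$ have a common refinement in $\J$; if
$P\in\J_c$ then $d\wedge P\in\J_{d\wedge c}$; and if moreover
$Q_b\in\J_b$ for $b\in P$, then $\bigcup_b Q_b\in\J_c$. A homomorphism
$\varphi$ carries $\J_c$ into $\K_{\varphi(c)}$.

Actions of Boolean algebras on sets go back to Bergman~\cite{Be}. We
use them in the relational form given in~\cite[\S3]{GI}, where this is
shown to agree with the equational one.

\begin{Defn}
A \emph{$\BJ$-set} is a set $X$ with equivalence relations $\equiv_b$,
for $b\in B$, such that $\equiv_0$ relates all pairs; $x\equiv_b y$
implies $x\equiv_c y$ when $c\le b$; and for each $P\in\J$ and family
$(x_b)_{b\in P}$ there is a unique $x$, the \emph{glueing} of the
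family, with $x\equiv_b x_b$ for all $b\in P$. Homomorphisms are the
functions preserving each $\equiv_b$, or equivalently, preserving
glueings.
\end{Defn}

These relations are \emph{local}: if $P\in\J_c$ and $x\equiv_b y$ for
all $b\in P$, then $x\equiv_c y$. Indeed, the glueing of $x$ on $c$
with $y$ on $c'$ agrees with $y$ on each member of $P\cup\{c'\}$, and
so equals $y$.

\subsection{Matched pairs and their algebras}

\begin{Defn}
A \emph{Grothendieck matched pair} $\BJM$ consists of a Grothendieck
Boolean algebra $\BJ$, a monoid $M$ with a $\BJ$-set structure, and a
left action $m\mapsto m^\ast$ of $M$ on $\BJ$ by homomorphisms, such
that $m\equiv_b n$ implies, for all $p\in M$ and $c\in B$,
\[
\text{(M1)}\ \ mp\equiv_b np,\qquad
\text{(M2)}\ \ pm\equiv_{p^\ast b}pn,\qquad
\text{(M3)}\ \ b\wedge m^\ast c=b\wedge n^\ast c.
\]
A \emph{homomorphism} $\BJM\to[C_\K\mid N]$ is a pair of homomorphisms
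$\varphi\colon\BJ\to C_\K$ and $f\colon M\to N$ such that
$f(m)^\ast\varphi(b)=\varphi(m^\ast b)$, and such that $m\equiv_b n$
implies $f(m)\equiv_{\varphi(b)}f(n)$. When $\J$ consists of the finite
partitions, we speak simply of a \emph{matched pair}.
\end{Defn}

\begin{Defn}
A \emph{$\BJM$-set}, or \emph{algebra}, is a $\BJ$-set $X$ with a left
$M$-action such that
\begin{equation}\label{eq:alg}
m\equiv_b n\implies m\cdot x\equiv_b n\cdot x,\qquad
x\equiv_b y\implies m\cdot x\equiv_{m^\ast b}m\cdot y.
\end{equation}
The algebras form a variety $\BJM\Set$, whose operations are the
glueings and the actions of the elements of $M$.
\end{Defn}

For example, $M$ is an algebra. So is $B$, with $m\cdot c=m^\ast c$ and
with $c\equiv_b d$ when $b\wedge c=b\wedge d$; the glueing of $(c_b)$
is $\bigvee_b(b\wedge c_b)$.

By~\cite[Proposition~7.11]{GI}, $\BJM\Set$ is cartesian closed: $Z^Y$
is the set of homomorphisms $f\colon M\times Y\to Z$, with evaluation
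$(f,y)\mapsto f(1,y)$. In $\BJ\Set$, the function space is the set of
homomorphisms $Y\to Z$, with ordinary evaluation~\cite[\S3]{GI}.

\begin{Lemma}\label{lem:gen}
If a subset $D$ of an algebra is closed under the action of $M$, then
the subalgebra it generates consists of the glueings of families in
$D$.
\end{Lemma}

\begin{proof}
A glueing of such glueings is another, by Definition~\ref{def:J}(i). If
$x$ glues elements $x_b$ over $P$, then $m\cdot x$ glues the
$m\cdot x_b$ over $m^\ast P$, by~\eqref{eq:alg}.
\end{proof}

\subsection{The classifying category}

The \emph{classifying category} $\CC$ of $\BJM$ is the localic category
of germs of elements of $M$. The opens of its locale of objects $C_0$
are the closed ideals of $B$; we identify $b\in B$ with its principal
ideal. Its source map $s\colon C_1\to C_0$ is the local homeomorphism
associated with the $\BJ$-set $M$, so that each $m\in M$ gives a
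section $\sigma_m$ of $s$. Write $t$ for the target map, put
$\hat m=t\sigma_m$, and write $\alpha;\beta$ for the pointwise
composite in $\CC$, in diagrammatic order, of composable maps
$\alpha,\beta\colon V\to C_1$. All we need to know about $\CC$ is this:
\begin{enumerate}[(C1)]
\item each open cover of $C_0$ is refined by a member of $\J$;
\item the $\sigma_m$ are open embeddings whose images cover $C_1$, and
$\sigma_m=\sigma_n$ on $b$ if and only if $m\equiv_b n$;
\item $\hat m^{-1}(b)=m^\ast b$;
\item $\sigma_1$ picks out the identities, and
$\sigma_m;(\sigma_n\hat m)=\sigma_{mn}$.
\end{enumerate}

For (C1), let $D$ be the set of elements of $B$ lying below some member
of the cover. The $c$ for which $D$ contains a member of $\J_c$ form a
closed ideal containing $D$, and hence containing $1$. The rest is the
definition of $\CC$. Explicitly, in~\cite[Definition~3.12]{GII} an open
of $C_1$ is a $\BJ$-set map $f$ from $M$ to the opens of $C_0$, and we
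put $\sigma_m^{-1}(f)=f(m)$. Then (C3) and (C4) are the formulae given
there for target, identities and composition. The open
$[m]\colon n\mapsto\{b:m\equiv_b n\}$ satisfies $[m](m)=B$ and
$f\wedge[m]=s^{-1}(f(m))\wedge[m]$, so $\sigma_m$ is an isomorphism
onto $[m]$, and (C2) follows.

In the finitary case there is also a topological classifying
category~\cite[Definition~3.6]{GII}. Its objects are the ultrafilters
of $B$, and $\sigma_m$ sends an ultrafilter to the germ of $m$ there.
It too satisfies (C1)--(C4), by Stone duality, so our proofs apply to
it word for word.

\section{Restriction monoids and matched pairs}

In this section we prove the first theorem. We begin by determining
which restriction monoids are Boolean in terms of their idempotents and
total elements.

\begin{Defn}
A \emph{restriction monoid} is a monoid $S$ with an operation
$s\mapsto s^+$ such that
\[
s^+s=s,\qquad (s^+t)^+=s^+t^+,\qquad s^+t^+=t^+s^+,\qquad
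st^+=(st)^+s.
\]
\end{Defn}

The basic example is a monoid of partial functions, composed from left
to right, with $s^+$ the identity on the domain of $s$. We use the
following standard consequences of the axioms; see~\cite[\S2.1]{CL}. We
have $(st)^+=(st^+)^+$. The relation $s\le t$ defined by $s=s^+t$ is a
partial order, for which $(\thg)^+$ is monotone. The \emph{restriction
idempotents} $s^+$ are exactly the elements below $1$; they are fixed
by $(\thg)^+$, and form a semilattice $B$ with $b\wedge c=bc$. The
\emph{total} elements, those with $m^+=1$, form a submonoid $M$. For
$b\in B$ and $m,n\in M$, put
\begin{equation}\label{eq:pair}
m^\ast b=(mb)^+,\qquad\qquad m\equiv_b n\iff bm=bn.
\end{equation}

\begin{Lemma}\label{lem:nf}
Let $S$ be a restriction monoid, $b,c\in B$ and $m,n\in M$.
\begin{enumerate}[(a)]
\item $(bm)^+=b$, $\ mb=(m^\ast b)m$, and
$(bm)(cn)=(b\wedge m^\ast c)(mn)$.
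\item $bm\le cn$ just when $b\le c$ and $m\equiv_b n$. So $bm=cn$ just
when $b=c$ and $m\equiv_b n$.
\item If $A\subseteq S$ has join $u$, then $A^+=\{a^+:a\in A\}$ has
join $u^+$ in $B$.
\item If $S=BM$, then $S$ is presented as a monoid by the monoids
$(B,\wedge)$ and $M$, subject to $mb=(m^\ast b)m$, and to $bm=bn$
whenever $m\equiv_b n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) is the second and fourth axioms. For (b), $bm\le cn$ means
$bm=(b\wedge c)n$, and applying $(\thg)^+$ to this gives
$b=b\wedge c$. For (c), $u^+$ bounds $A^+$; and if $c$ bounds $A^+$,
then $cu$ bounds $A$, so $u\le cu$ and $u^+\le c$. For (d), the first
relation puts any word in the form $bm$, and by (b) the second accounts
for all equalities between such words.
\end{proof}

\begin{Defn}\label{def:gbrm}
Let $S$ be a restriction monoid for which $B$ is a Boolean algebra with
a zero-dimensional topology $\J$. A set $A\subseteq S$ is
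\emph{admissible} if $a^+\wedge\tilde a^+=0$ for distinct
$a,\tilde a\in A$, and $A^+$ is contained in a member of $\J$. We call
$S_\J$ a \emph{Grothendieck Boolean restriction monoid} if admissible
sets have joins, and each map $s(\thg)$ preserves admissible sets and
their joins. \emph{Homomorphisms} preserve the monoid structure,
$(\thg)^+$, admissible sets and their joins.
\end{Defn}

The empty set is admissible, so $0\in B$ is least in $S$ and $s0=0$.
The \emph{Boolean restriction monoids} of~\cite{CM} are defined by
asking only for the empty join and for joins of disjoint pairs. By
induction and Lemma~\ref{lem:nf}(c), they and their homomorphisms are
the case of Definition~\ref{def:gbrm} in which $\J$ consists of the
finite partitions. They therefore need no separate treatment.

\begin{Prop}\label{prop:rec}
Let $S$ be a restriction monoid for which $B$ is a Boolean algebra with
a zero-dimensional topology $\J$. Then $S_\J$ is a Grothendieck Boolean
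restriction monoid if and only if $S=BM$ and~\eqref{eq:pair} defines a
Grothendieck matched pair $\BJM$. In this case the admissible sets are
the sets $Pm$ with $P\in\J_c$ and $m\in M$; their joins are given by
\begin{equation}\label{eq:join}
\textstyle\bigvee Pm=cm;
\end{equation}
and multiplication on either side preserves admissible sets and their
joins.
\end{Prop}

\begin{proof}
Suppose $S_\J$ is as in Definition~\ref{def:gbrm}; this direction
follows~\cite[Propositions~3.3 and~3.10]{GII}. Each $s$ lies below
$s\vee(s^+)'$, which is total by Lemma~\ref{lem:nf}(c), so $S=BM$.
Clearly $\equiv_b$ implies $\equiv_c$ for $c\le b$, and $0m=0$ for all
$m$. Given $P\in\J$ and $m_b\in M$, the element
$m=\bigvee_{b\in P}bm_b$ is total, and a total $n$ has $n\equiv_b m_b$
for all $b$ just when $m\le n$, that is, $m=n$. So $M$ is a $\BJ$-set.

The identity $(st)^+=(st^+)^+$ makes $m\mapsto m^\ast$ an action. Each
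$m^\ast$ preserves $0$ and $1$, and preserves meets because
$mbc=(m^\ast b)mc$. For $P\in\J$, the set $mP$ is admissible with join
$m$, so $m^\ast P\in\J$ by Lemma~\ref{lem:nf}(c); the case $P=\{b,b'\}$
shows that $m^\ast$ preserves complements. Finally, from $bm=bn$ we
obtain (M1) by multiplying on the right by $p$, (M2) by multiplying on
the left by $p$, and (M3) by multiplying on the right by $c$ and
applying $(\thg)^+$.

Conversely, suppose $S=BM$ and $\BJM$ is a Grothendieck matched pair.
Each $Pm$ is admissible. Any admissible set has the form
$\{bm_b:b\in P\}$ with $P\in\J_c$, and so equals $Pm$, where $m$ glues
the $m_b$ together with $1$ on $c'$. An element $dn$ bounds $Pm$ just
when $b\le d$ and $m\equiv_b n$ for all $b\in P$; by locality, this
says $cm\le dn$. That proves~\eqref{eq:join}. By
Lemma~\ref{lem:nf}(a),
\[
(dn)(Pm)=(d\wedge n^\ast P)(nm)\quad\text{and}\quad
(Pm)(dn)=(P\wedge m^\ast d)(mn).
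\]
These sets are admissible, and by~\eqref{eq:join} their joins are
$(dn)(cm)$ and $(cm)(dn)$.
\end{proof}

We write $S^\downarrow$ for the pair $\BJM$ so obtained. To see that
every pair arises, we adapt the Cayley representation of restriction
semigroups (for which see~\cite{JS}).

\begin{Prop}\label{prop:cayley}
Every Grothendieck matched pair $\BJM$ is isomorphic to $S^\downarrow$
for some Grothendieck Boolean restriction monoid $S_\J$.
\end{Prop}

\begin{proof}
Let $G=\coprod_{e\in B}M/{\equiv_e}$, and write $x|_e$ for the class of
$x$ in the summand $e$. Let $\bar m$ be the function
$x|_e\mapsto xm|_e$ on $G$, and let $\bar b$ be the identity function
on the subset $\{x|_e:e\le x^\ast b\}$. These are well defined by (M1)
and (M3). The assignments $m\mapsto\bar m$ and $b\mapsto\bar b$ are
monoid homomorphisms, and $\bar m\bar b=\overline{m^\ast b}\,\bar m$,
since both sides restrict $\bar m$ to those $x|_e$ with
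$e\le x^\ast m^\ast b$. Hence the partial functions $\bar b\bar m$ are
closed under composition and $(\thg)^+$. They form a restriction monoid
$S$, whose restriction idempotents are the $\bar b$, whose total
elements are the $\bar m$, and in which
$\bar m^\ast\bar b=\overline{m^\ast b}$.

By (M2), $m\equiv_b n$ implies $\bar b\bar m=\bar b\bar n$. The
converse holds because $\bar b\bar m$ sends $1|_b$ to $m|_b$; taking
$b=1$ shows that $m\mapsto\bar m$ is injective. So is $b\mapsto\bar b$,
since $\bar c$ is defined at $1|_b$ just when $b\le c$. Thus the
structure~\eqref{eq:pair} of $S$ is a copy of $\BJM$, and
Proposition~\ref{prop:rec} applies.
\end{proof}

\begin{Thm}\label{thm:A}
The assignment $S\mapsto S^\downarrow$ is an equivalence from the
category of Grothendieck Boolean restriction monoids to that of
Grothendieck matched pairs. It restricts to an equivalence between
Boolean restriction monoids and matched pairs.
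\end{Thm}

\begin{proof}
A homomorphism $S_\J\to T_\K$ restricts to monoid maps $\varphi$ on $B$
and $f$ on $M$, which respect~\eqref{eq:pair}. The map $\varphi$
preserves $0$ and sends each $P\in\J$ to an admissible set with join
$1$, so it is a homomorphism of Grothendieck Boolean algebras. This
defines the functor. It is faithful because $S=BM$, and essentially
surjective by Proposition~\ref{prop:cayley}.

Any homomorphism $(\varphi,f)\colon S^\downarrow\to T^\downarrow$
respects the relations of Lemma~\ref{lem:nf}(d), and so extends to a
monoid map $bm\mapsto\varphi(b)f(m)$. This preserves $(\thg)^+$ by
Lemma~\ref{lem:nf}(a). It sends $Pm$ to $\varphi(P)f(m)$, and so
preserves admissible sets and their joins by~\eqref{eq:join}. Thus the
functor is full. As it leaves $\J$ unchanged, it restricts as stated.
\end{proof}

From now on we fix $\BJM$, and identify it with $S^\downarrow$.

\section{Which matched pairs give toposes?}

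Two clauses of the second theorem mention sheaves, so we recall these
first. It is convenient to express them as actions of $S$, in the
manner of Lawson's supported actions~\cite[\S3]{L26}.

\begin{Defn}
A \emph{sheaf} is a left $S$-set $Y=\coprod_{c\in B}Y(c)$ such that
$cy=y$ and $sy\in Y((sc)^+)$ for $y\in Y(c)$, and such that
$y\mapsto(by)_{b\in P}$ is a bijection $Y(c)\to\prod_{b\in P}Y(b)$ for
each $P\in\J_c$. With the $S$-maps preserving each $Y(c)$, sheaves form
a category $\BJM\Shv$.
\end{Defn}

In particular $Y(0)$ is a singleton. Deleting it, and describing the
action by the presentation in Lemma~\ref{lem:nf}(d), gives exactly
\cite[Definition~4.2]{GII}.

An algebra $X$ gives a sheaf $B\wedge X$. For $c\ne0$ put
$(B\wedge X)(c)=X/{\equiv_c}$, writing $cx$ for the class of $x$, and
let $0x$ denote the single element over $0$. The formulae
$b(cx)=(b\wedge c)x$ and $m(cx)=(m^\ast c)(m\cdot x)$ are well defined
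and satisfy the relations of Lemma~\ref{lem:nf}(d), by~\eqref{eq:alg}
and (M3). The sheaf condition is glueing together with locality. In the
other direction, a sheaf $Y$ gives an algebra $Y(1)$, with
$x\equiv_b y$ when $bx=by$: glueings exist by the sheaf condition,
and~\eqref{eq:alg} follows from the same relations. We have
$(B\wedge X)(1)=X$.

We now adapt to $S$ the familiar classifier of closed
sieves~\cite[\S III.7]{MM}. Call a left ideal of $S$ \emph{closed} if
it contains the join of each of its admissible subsets, and let
$\Omega$ be the set of closed left ideals. Since right multiplication
preserves admissible joins, $S$ acts on $\Omega$ by
$s\cdot I=\{t:ts\in I\}$. Put $I\equiv_b K$ when $b\cdot I=b\cdot K$.

\begin{Prop}\label{prop:omega}
$\Omega$ is an algebra, and $\{S\}$ is a subalgebra. Every subalgebra
$N$ of an algebra $X$ equals $\chi^{-1}(S)$ for some homomorphism
$\chi\colon X\to\Omega$.
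\end{Prop}

\begin{proof}
We have $0\cdot I=S$ for all $I$, and $\equiv_b$ implies $\equiv_c$ for
$c\le b$. Given $P\in\J$ and $I_b\in\Omega$, put
$I=\bigcap_{b\in P}b\cdot I_b$. For $c\in P$ we get
$c\cdot I=\bigcap_b(cb)\cdot I_b=c\cdot I_c$, so $I$ is a glueing. It
is the only one, since every $K\in\Omega$ equals
$\bigcap_{b\in P}b\cdot K$: indeed $t=\bigvee_b tb$, and each
$tb=(tb)^+t$ is a left multiple of $t$. The axioms~\eqref{eq:alg}
follow from the relations of Lemma~\ref{lem:nf}(d). Also $s\cdot S=S$,
so $\{S\}$ is a subalgebra.

For $y\in B\wedge X$, let $\chi(y)=\{s:sy\in B\wedge N\}$. This is a
left ideal, and $\chi(sy)=s\cdot\chi(y)$. For $x\in X$ it is closed: if
$Pm\subseteq\chi(x)$ with $P\in\J_c$, then $b(m\cdot x)\in B\wedge N$
for all $b\in P$, so $c(m\cdot x)\in B\wedge N$ by the sheaf condition.
Thus $\chi$ restricts to a homomorphism $X\to\Omega$. Finally,
$\chi(x)=S$ just when $1\in\chi(x)$, that is, when $x\in N$.
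\end{proof}

An \emph{open sieve} of $\CC$ is an open $u$ of $C_0$ with
$t^{-1}u\le s^{-1}u$, and $\CC$ is \emph{minimal} if its only open
sieves are the bottom and top opens. By (C2) and (C3), the open sieves
are the closed ideals of $B$ which are \emph{invariant}, that is,
stable under each $m^\ast$.

\begin{Thm}\label{thm:B}
For a Grothendieck matched pair $\BJM$, these conditions are
equivalent:
\begin{enumerate}[(i)]
\item each non-zero $b\in B$ has $m^\ast b=1$ for some $m\in M$;
\item $\BJM\Shv$ is two-valued, i.e., its terminal object has exactly
two subobjects;
\item $B\wedge(\thg)\colon\BJM\Set\to\BJM\Shv$ is an equivalence;
\item $\BJM\Set$ is a topos;
\item the classifying category $\CC$ is minimal.
\end{enumerate}
\end{Thm}

\begin{proof}
Assume (i), and let $b\ne0$. Choose $m$ with $m^\ast b=1$, and let $r$
be the glueing of $1$ on $b$ with $m$ on $b'$. Then $r^\ast b=1$ by
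(M3), so
\begin{equation}\label{eq:r}
r\in M,\qquad br=b,\qquad rb=r.
\end{equation}

(i) $\Rightarrow$ (iv). The variety is complete and cartesian closed,
so we need only show that the $\chi$ of Proposition~\ref{prop:omega} is
unique. Let $\chi\colon X\to\Omega$ be any homomorphism with
$\chi^{-1}(S)=N$. Always $0\in\chi(x)$. For $b\neq0$ and $n\in M$, the
elements $bn$ and $rn$ generate the same left ideal by~\eqref{eq:r},
and so
\[
bn\in\chi(x)\iff rn\in\chi(x)\iff 1\in\chi(rn\cdot x)
\iff rn\cdot x\in N.
\]
Hence $N$ determines $\chi$.

(iv) $\Rightarrow$ (i). As in~\cite{GII}, we use the homomorphism
$M\to B$ given by $m\mapsto m^\ast b$. Suppose it never takes the value
$1$, and let $\chi$ classify the subalgebra $\{1\}\subseteq B$. Then
$m\mapsto\chi(m^\ast b)$ and $m\mapsto\chi(0)$ both classify the empty
subalgebra of $M$, so $\chi(b)=\chi(0)$. Therefore
\[
\chi(b')\equiv_b\chi(0)=\chi(b)\equiv_b\chi(1)
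\qquad\text{and}\qquad\chi(b')\equiv_{b'}\chi(1).
\]
So $\chi(b')=\chi(1)$, whence $b'=1$ and $b=0$.

(i) $\Rightarrow$ (iii). For a sheaf $Y$, the natural map
$B\wedge Y(1)\to Y$ sending the class $bx$ to the element $bx$ is
injective by definition. It is surjective because, by~\eqref{eq:r}, any
$y\in Y(b)$ with $b\ne0$ has $ry\in Y(1)$ and $b(ry)=y$. So
$Y\mapsto Y(1)$ is pseudo-inverse to $B\wedge(\thg)$.

(iii) $\Rightarrow$ (ii). The one-element algebra has two subalgebras.

(ii) $\Leftrightarrow$ (v). The terminal sheaf is $B$, with $s$ acting
by $c\mapsto(sc)^+$. Its subsheaves are the invariant closed ideals,
that is, the open sieves.

(v) $\Rightarrow$ (i). Here we use the glueing argument of~\cite{GII}.
For $b\neq0$, let $I=\{c:c\le m^\ast b\text{ for some }m\}$, an
invariant down-set containing $b$. If $P\in\J_c$ and $d\le m_d^\ast b$
for $d\in P$, then any $m$ with $m\equiv_d m_d$ for all $d$ has
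$c\le m^\ast b$, by (M3). So $I$ is a non-zero open sieve, and
$1\in I$.
\end{proof}

\section{The case of groupoids}

The forgetful functor $U\colon\BJM\Set\to\BJ\Set$ is \emph{cartesian
closed} if each comparison map $U(Z^Y)\to UZ^{UY}$ is invertible. By
the descriptions of the function spaces, this says that for all
algebras $Y$ and $Z$:
\begin{equation}\label{eq:ext}
\begin{gathered}
\text{each $\BJ$-set map $g\colon Y\to Z$ equals $f(1,\thg)$}\\
\text{for a unique algebra map $f\colon M\times Y\to Z$.}
\end{gathered}
\end{equation}
An element $s\in S$ is a \emph{partial isomorphism} if $st=s^+$ and
$ts=t^+$ for some $t$, and $S_\J$ is \emph{\'etale} if each element is
an admissible join of partial isomorphisms. Conditions (i)--(iv) below
are those of~\cite[Theorem~5.3]{GII}; the proof turns on the extra
condition~(v).

\begin{Thm}\label{thm:C}
For a Grothendieck matched pair $\BJM$, these conditions are
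equivalent:
\begin{enumerate}[(i)]
\item $U\colon\BJM\Set\to\BJ\Set$ is cartesian closed;
\item for each $m\in M$ there is $P\in\J$ such that, for each $b\in P$,
there are $n\in M$ and $c\in B$ with $b\le m^\ast c$,
$\ mn\equiv_b1$ and $nm\equiv_c1$;
\item $S_\J$ is \'etale;
\item the classifying category $\CC$ is a groupoid;
\item for each $m\in M$ there is $P\in\J$ such that, for each $b\in P$,
there is $n\in M$ with $mn\equiv_b1$.
\end{enumerate}
\end{Thm}

\begin{proof}
We show that (v) $\Rightarrow$ (iii) $\Rightarrow$ (ii), and then pass
from (ii) back to (v) twice, once through (i) and once through (iv).

\smallskip
(v) $\Rightarrow$ (iii). Let $dm\in S$. Apply (v) to $m$, and then to
each of the resulting elements $n$. The elements
$a=d\wedge b\wedge m^\ast c$ so obtained, where $mn\equiv_b1$ and
$np\equiv_c1$, form a member of $\J_d$ by Definition~\ref{def:J}(i). So
$dm$ is the admissible join of the elements $am$. For each of them we
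have $amc=am$, $\ amn=a$ and $cnp=c$, whence
\[
am=amc=amcnp=amnp=ap.
\]
Now $am$ is a partial isomorphism with inverse $t=cna$, because
\[
(am)t=amna=a\qquad\text{and}\qquad
t(am)=cnap=(n^\ast a)cnp=(n^\ast a)c=t^+.
\]

(iii) $\Rightarrow$ (ii). Write $m$ as a join of partial isomorphisms
$bm$, with $b$ ranging over some $P\in\J$. If $cn$ is inverse to $bm$,
then $(bm)(cn)=b$ and $(cn)(bm)=c$. By Lemma~\ref{lem:nf}, these give
$b\le m^\ast c$, $\ mn\equiv_b1$ and $nm\equiv_c1$.

\smallskip
(ii) $\Rightarrow$ (i). Given $g$ as in~\eqref{eq:ext}, let
$R\subseteq M\times Y\times Z$ be the subalgebra generated by the
triples $(1,u,g(u))$. The graph of any suitable $f$ contains $R$. It is
therefore enough to show that $R$ is the graph of a function
$M\times Y\to Z$; being a subalgebra, it is then the graph of a
homomorphism. We apply Lemma~\ref{lem:gen} to the triples
$(m,m\cdot u,m\cdot g(u))$. Together with~\eqref{eq:alg}, it shows that
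$(m,y,z)\in R$ just when, for each $a$ in some member of $\J$, there is
$u\in Y$ with
\begin{equation}\label{eq:R}
y\equiv_a m\cdot u\qquad\text{and}\qquad z\equiv_a m\cdot g(u).
\end{equation}
Given $m$ and $y$, such a $z$ exists: with the data of (ii), take
$u=n\cdot y$ on $b$, and glue the elements $m\cdot g(u)$.

Suppose $\tilde z$ is another. Refine the partitions for $z$ and
$\tilde z$ and the partition of (ii) to a common one. For each $a$ in
it we have $u,\tilde u$ as in~\eqref{eq:R}, and $n,c$ with
$a\le m^\ast c$, $\ mn\equiv_a1$ and $nm\equiv_c1$. Put
$d=c\wedge n^\ast a$. Since $m\cdot u\equiv_a m\cdot\tilde u$, we get
\[
u\equiv_d nm\cdot u\equiv_d nm\cdot\tilde u\equiv_d\tilde u,
\qquad\text{and so}\qquad
m\cdot g(u)\equiv_{m^\ast d}m\cdot g(\tilde u).
\]
But $m^\ast d=m^\ast c\wedge(mn)^\ast a\ge a$ by (M3). Thus
$z\equiv_a\tilde z$ for every $a$, and $z=\tilde z$.

\smallskip
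(i) $\Rightarrow$ (v). Let $N\subseteq M\times M$ be the subalgebra
generated by $\{1\}\times M$. The map $\chi\colon M\times M\to\Omega$
of Proposition~\ref{prop:omega} agrees on $\{1\}\times M$ with the
constant map at $S$. By the uniqueness in~\eqref{eq:ext} the two are
equal, so $N=M\times M$. By Lemma~\ref{lem:gen}, each $(m,1)$ is then a
glueing of pairs $(p,pn)$. If $(m,1)\equiv_b(p,pn)$, then
$mn\equiv_b pn\equiv_b1$.

\smallskip
(ii) $\Rightarrow$ (iv). We must show that the identity map of $C_1$
has an inverse for the composition ``$;$''. Inverses are unique, so
local inverses agree on overlaps and can be glued. By (C2), it thus
suffices to invert $\sigma_m$ on each $b$ as in~(ii). On $b$ we have
$\sigma_m;(\sigma_n\hat m)=\sigma_{mn}=\sigma_1$, and taking targets
shows that $\hat n\hat m$ is the identity there. Since $\hat m$ maps
$b$ into $c$, we also have on $b$ that
\[
(\sigma_n\hat m);\sigma_m
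=(\sigma_n\hat m);(\sigma_m\hat n\hat m)
=\sigma_{nm}\hat m=\sigma_1\hat m.
\]

(iv) $\Rightarrow$ (v). Let $\beta\colon C_0\to C_1$ be inverse to
$\sigma_m$. By (C1) and (C2), there is $P\in\J$ such that $\beta$ maps
each $b\in P$ into the image of some $\sigma_n$. On $b$ we then have
$\beta=\sigma_n s\beta=\sigma_n\hat m$, and so
$\sigma_{mn}=\sigma_m;\beta=\sigma_1$. By (C2), $mn\equiv_b1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} G.~M. Bergman, \emph{Actions of Boolean rings on sets},
Algebra Universalis \textbf{28} (1991), 153--187.

\bibitem{CG} R.~Cockett and R.~Garner, \emph{Generalising the \'etale
groupoid--complete pseudogroup correspondence}, Adv. Math. \textbf{392}
(2021); arXiv:2004.09699.

\bibitem{CL} J.~R.~B. Cockett and S.~Lack, \emph{Restriction categories
I: categories of partial maps}, Theoret. Comput. Sci. \textbf{270}
(2002), 223--259.

\bibitem{CM} R.~Cockett and E.~Manes, \emph{Boolean and classical
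restriction categories}, Math. Structures Comput. Sci. \textbf{19}
(2009), 357--416.

\bibitem{GI} R.~Garner, \emph{Cartesian closed varieties I: the
classification theorem}, Algebra Universalis \textbf{85} (2024),
article~38; arXiv:2302.04402. Numbering as cited in~\cite{GII}.

\bibitem{GII} R.~Garner, \emph{Cartesian closed varieties II: links to
algebra and self-similarity}, arXiv:2302.04403 (2023).

\bibitem{JS} M.~Jackson and T.~Stokes, \emph{An invitation to
C-semigroups}, Semigroup Forum \textbf{62} (2001), 279--310.

\bibitem{J85} P.~T. Johnstone, \emph{When is a variety a topos?},
Algebra Universalis \textbf{21} (1985), 198--212.

\bibitem{J90} P.~T. Johnstone, \emph{Collapsed toposes and cartesian
closed varieties}, J. Algebra \textbf{129} (1990), 446--480.

\bibitem{L26} M.~V. Lawson, \emph{Finitary Cartesian closed varieties
and semigroup actions}, arXiv:2602.19904 (2026).

\bibitem{MM} S.~Mac~Lane and I.~Moerdijk, \emph{Sheaves in Geometry and
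Logic}, Springer, 1992.

\bibitem{St} T.~Stokes, \emph{Left restriction monoids from left
$E$-completions}, arXiv:2103.06441 (2021).

\end{thebibliography}

\end{document}
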